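# Lighthill's shock diffraction problem for the Chaplygin gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct global self-similar weak solutions of the compressible Euler equations for a Chaplygin gas that describe a plane shock diffracting at a convex corner. The wedge angle is arbitrary, and the flow behind the shock may have any subsonic or sonic speed. The subsonic case previously had only a conditional nonexistence theorem for Lipschitz potentials, and the sonic case was open. In the subsonic case we also prove uniqueness among potential flows with the same outer wave pattern, and we determine the corner singularity. The density vanishes at the corner, the potential is discontinuous there, and the speed is of exact order $1/r$ inside the normal cone of the wedge.

## 1. Introduction

Write $e(\theta)=(\cos\theta,\sin\theta)$. Fix $\omega\in(\pi,2\pi]$ and put $\sigma=\omega-\pi$. The gas fills the sector $\Lambda=\{r>0,\ 0<\theta<\omega\}$ with corner $O$. It slips along the walls and satisfies
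$$\rho_t+\operatorname{div}(\rho v)=0,\qquad (\rho v)_t+\operatorname{div}(\rho v\otimes v)+\nabla p=0,\qquad p=-1/\rho. \tag{1}$$
The sound speed is $c=1/\rho$. The initial data are
$$(v,c)=(0,c_0)\ \text{ for }\theta<\omega-\tfrac\pi2,\qquad (v,c)=(Ve(\sigma),c_1)\ \text{ for }\theta>\omega-\tfrac\pi2. \tag{2}$$
When $V=c_0-c_1>0$, these describe a shock that has run along the wall $\theta=\omega$ and reaches the corner at $t=0$. This is Lighthill's problem [12].

### Previous results

Kim [9] and Chen, Deng and Xiang [1] solved the diffraction problem for the nonlinear wave system, a model that omits $\rho v\otimes v$. For polytropic potential flow, existence was announced in [3]. Chen, Feldman, Hu and Xiang [2] later proved that no regular solution is subsonic up to the corner.

For the Chaplygin gas, Serre [17] and Chen and Qu [4] solved Riemann and reflection problems with convex subsonic domains. To our knowledge, the best results on (1)–(2) are those of Long [14]:

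- If $c_1<V<c_0+c_1$ and $\sigma$ is small, a piecewise smooth solution exists.
- If $V<c_1$, there is no solution with Lipschitz potential, assuming that the flow is continuous across the sonic arc. This continuity is left unproved.
- The case $V=c_1$ is left open.

Long concludes that self-similar solutions should not be expected when $V<c_1$. We show that weak ones exist for every $\omega$ and every $V\le c_1$.

### Definitions

A *weak solution* satisfies (1) and the energy equation
$$E_t+\operatorname{div}((E+p)v)=0,\qquad E=\tfrac12\rho(|v|^2+c^2).$$
All densities and fluxes must be locally integrable up to $O$. The equations, with their initial data, must hold against all compactly supported Lipschitz test functions on $[0,\infty)\times\overline\Lambda$. Test fields for the momentum are tangent to the walls and vanish at $O$. (Vanishing at $O$ is automatic if $\omega<2\pi$. If $\omega=2\pi$, the two sides of the plate count as different walls.)

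From now on $(r,\theta)$ are polar coordinates for $\xi=x/t$. A self-similar *potential flow* is given by a function $\phi(\xi)$ through
$$v=\nabla\phi,\qquad \chi=\phi-\tfrac12|\xi|^2,\qquad c^2=2\chi+|\nabla\chi|^2,\qquad \operatorname{div}(\rho\nabla\chi)+2\rho=0. \tag{3}$$
A uniform state has $2\chi=c^2-|\xi-v|^2$, which vanishes on its sonic circle.

Two uniform states form a *plane wave* with unit normal $n$ if they have the same vector $b=v+cn$ and meet on the line $\xi\cdot n=b\cdot n$. The fluxes of mass, momentum and energy through this moving line are
$$-1,\qquad -b,\qquad -\tfrac12|b|^2 \tag{4}$$
on both sides. So all the jump conditions hold.

A *subsonic pattern* consists of two objects.

1. A positive function $h\in C^1[0,\omega]$ with $h'(0)=h'(\omega)=0$, equal to $c_j+v_j\cdot e(\vartheta)$, $c_j>0$, on each interval of a finite partition. The curve
$$\Gamma:\quad \gamma(\vartheta)=he+h'e'=v_j+c_je(\vartheta)$$
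consists of sonic arcs and meets the walls orthogonally. Since $\gamma\times\gamma'=c_jh>0$, it is a $C^{1,1}$ polar graph $r=R(\theta)$. Put $\Omega=\Lambda\cap\{r<R(\theta)\}$.
2. An *outer flow* in $\Lambda\setminus\overline\Omega$. It consists of finitely many uniform states separated by plane waves, is tangent to the walls, and equals $(v_j,c_j)$ along the $j$-th arc.

Since $(|\gamma|^2)'=2c_jh'$, the functions $R$ and $h$ have the same monotonicity.

**The data (2) with $V<c_1$** (cf. [14]). Put $V_m=\frac12(c_0-c_1+V)$ and $c_m=\frac12(c_0+c_1-V)$. Take
$$h=c_0\ \text{ on }[0,\sigma],\qquad h=c_m+V_m\cos(\vartheta-\sigma)\ \text{ on }[\sigma,\omega].$$
Then $h$ is monotone and $h(\omega)=c_1-V>0$. Two rays with direction $e(\sigma+\pi/2)$, starting at $\gamma(\sigma)$ and $\gamma(\omega)$, separate the states $(0,c_0)$, $(V_me(\sigma),c_m)$ and $(Ve(\sigma),c_1)$. In Lighthill's problem the last two states coincide, and $h$ is nonincreasing and nonconstant.

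**Oblique incidence.** Let $\max(0,\sigma-\frac\pi2)<\alpha_1<\dots<\alpha_k<\sigma+\frac\pi2$ and $c_0>\dots>c_k>0$. Put $v_j=\sum_{1\le i\le j}(c_{i-1}-c_i)e(\alpha_i)$. Suppose that $v_k$ is parallel to $e(\sigma)$ and $|v_k|<c_k$. These states form a subsonic pattern with break points $\alpha_j$, nonincreasing $h$, and shocks on the tangent rays $\gamma(\alpha_j)+\mathbb R_+e'(\alpha_j)$. The case $k=2$ is an oblique shock arriving at the corner together with its regular reflection.

### New results

**Theorem 1.** For every subsonic pattern, the outer flow extends to a global weak solution that is a potential flow in $\Omega$, with $\chi=0$ on $\Gamma$. Moreover:

(a) The potential is smooth and $\chi>0$ on $\Omega':=\overline\Omega\setminus(\Gamma\cup\{O\})$. In $\Omega$ we have $\rho\le C$ and $|v|+c\le C/r$.

(b) Density and velocity are continuous across the interior of each arc of $\Gamma$.

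(c) Let $\tilde\chi$ be continuous on $\overline\Omega\setminus\{O\}$, locally Lipschitz on $\Omega'$, and zero on $\Gamma$. Suppose that $\tilde c^2>0$ a.e., $\tilde\rho\in L^1_{\rm loc}(\Omega')$, and $\tilde\rho\nabla\tilde\chi\in L^2$ near $O$. If (3) and the slip condition hold weakly on $\Omega'$, then $\tilde\chi=\chi$.

Part (c) assumes neither ellipticity nor boundedness at $O$, and it allows internal shocks. Its $L^2$ condition holds whenever the density is bounded and the kinetic energy is finite.

Let $I_*=(\frac\pi2,\omega-\frac\pi2)$. Define $G=\sin\theta$ to the left of $I_*$, $G=1$ on $I_*$, and $G=\sin(\omega-\theta)$ to the right. Then $rG(\theta)$ is the distance to the wedge.

**Theorem 2.** Suppose also that $h$ is nonincreasing and nonconstant, as in Lighthill's problem.

(a) As $r\to0$, $\rho\to0$ uniformly. As $\lambda\to0$, $(\rho v)(\lambda\xi)\to G'e_r-Ge_\theta$ in $L^2_{\rm loc}$.

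(b) As $r\to0$, $\phi(r,\cdot)$ converges uniformly to a Lipschitz function $\phi_*$. This function is constant on $[0,\frac\pi2]$ and on $[\omega-\frac\pi2,\omega]$.

(c) On $I_*$, $\phi_*$ is real analytic and $\phi_*'<0$. Locally uniformly in $I_*$,
$$v=\frac{\phi_*'(\theta)}{r}\,e_\theta+O(r),\qquad \rho=\frac r{|\phi_*'(\theta)|}+O(r^3).$$

Thus, however weak the shock, no solution in the class of Theorem 1(c) has a potential that is continuous at $O$ or belongs to $H^1(\Omega)$. This strengthens the nonexistence theorem of [14] and removes its continuity hypothesis. Nondecreasing $h$ is handled by the reflection $\theta\mapsto\omega-\theta$.

**Theorem 3.** If $V=c_1$, then (1)–(2) has a global self-similar weak solution for every $\omega\in(\pi,2\pi]$.

We make no claim about polytropic gases, or about uniqueness among flows with vorticity.

### Method

We start from the scheme that Long and Yi [15], following Serre [17], used for the delta wing. One changes the unknown to obtain a comparison principle, lifts the degenerate boundary value, uses uniform states as barriers, and applies the maximum principle to the velocity.

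That scheme needs a convex domain and yields a global Lipschitz bound, which is false here. We run it on a punctured cone with no condition at the vertex. We then analyse the vertex with barriers for the normal of an associated minimal surface.

Discarding a small exceptional set in a comparison principle is an idea from capillarity [6]. Jumps and fans at re-entrant corners are also known for capillary and minimal surfaces [8, 10, 11], though we do not use those results.

## 2. Tools

Where $\chi>0$, put
$$u=\sqrt{2\chi},\qquad W=\sqrt{1+|\nabla u|^2},\qquad T=\nabla u/W.$$
Then $c=uW$ and $T=\rho(v-\xi)$, and (3) becomes
$$\operatorname{div}T=-\frac2{uW}=-2\rho. \tag{5}$$
A *solution* means a smooth positive solution of (5). Its graph $\Sigma$ is minimal in the half-space model of $\mathbb H^3$ [13]. Uniform states correspond to hemispheres.

Give $\Sigma$ the induced Euclidean metric, whose inverse is $a^{ij}=\delta_{ij}-T_iT_j$. Let $N=(-T,1/W)$ be its normal, $A$ its second fundamental form, and $A^\circ$ the trace-free part of $A$. Define
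$$L=a^{ij}\partial_{ij}=\Delta_\Sigma-\frac2u\langle\nabla_\Sigma u,\nabla_\Sigma\,\cdot\,\rangle.$$
Affine functions of $\xi$ are annihilated by $L$. Equation (5) is equivalent to each of $Lu=-2/u$ and $L\phi=0$.

**Lemma 4.** Put $q=-T\cdot e_\theta$. Then
$$LN_3=-(|A^\circ|^2+2u^{-2})N_3,\qquad L(rq)=-|A^\circ|^2\,rq.$$

*Proof.* The mean curvature is $H=-2N_3/u$, and $\Delta_\Sigma N=-|A|^2N-\nabla_\Sigma H$. Also $\nabla_\Sigma u=e_3-N_3N$ and $dN(\nabla_\Sigma u)=\nabla_\Sigma N_3$. Therefore
$$LN=-|A^\circ|^2N-2u^{-2}N_3e_3.$$
The third component is the first identity. For the second, write $rq=\xi_1N_2-\xi_2N_1$. The cross terms in $L(rq)$ cancel because $dN$ is symmetric. ∎

We use Schoen's curvature estimate [16]: a two-sided stable minimal surface in $\mathbb H^3$ satisfies $|A_{\mathbb H}|\le C/\min(1,\operatorname{dist}_{\mathbb H}(\cdot,\partial))$. Here the distance is intrinsic and $C$ is universal.

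**Lemma 5.** There is a universal $C_0\ge1$ with the following properties, for solutions on planar domains.

(a) Suppose the intrinsic ball of radius $s\le u(X)/2$ about $X\in\Sigma$ is relatively compact in $\Sigma$. Let $g$ be $N_3$, or a positive solution of $Lg=0$ on this ball. Then $|\nabla_\Sigma g|(X)\le C_0g(X)/s$.

(b) If $u\ge2s$ on the disc $B_{2s}(\xi_0)$, then
$$W(\xi_0)\le2\exp\big(C_0(1+2s^{-1}\operatorname{osc}_{B_{2s}}u)\big).$$

*Proof.* (a) We have $|A_{\mathbb H}|=u|A^\circ|$. The hyperbolic Jacobi operator $\mathcal J=u^2\Delta_\Sigma+|A_{\mathbb H}|^2-2$ satisfies $\mathcal J(g/u)=u(Lg+|A^\circ|^2g)$. By Lemma 4, $N_3/u$ is a positive supersolution, so $\Sigma$ is stable (cf. [5]).

Dilate so that $s=1$. Schoen's estimate and $|H|\le2/u$ bound $|A|$ on the ball of radius $\frac12$. Hence, near $X$, the surface is a graph with universal $C^2$ bounds over a disc of universal radius in its tangent plane. There $g$ solves a uniformly elliptic equation with bounded coefficients and Lipschitz principal part. Harnack's inequality and the interior $C^1$ estimate give (a).

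(b) Let $l=s+2\operatorname{osc}u$, and suppose $W(\xi_0)>2e^{C_0l/s}$. Follow the curve of steepest ascent on $\Sigma$ for arclength $\tau\le l$. While it lies over $B_s(\xi_0)$, part (a) gives $W\ge2e^{C_0(l-\tau)/s}$. Its horizontal speed is $1/W$, so it stays over $\overline B_{s/2}(\xi_0)$. Its vertical speed exceeds $\frac12$, so $u$ increases by more than $\operatorname{osc}u$. This is a contradiction. ∎

Now double $\Lambda$ across its walls. The result is the flat cone $\{r>0,\ \theta\in\mathbb R/2\omega\mathbb Z\}$, which does not contain its vertex $O$.

**Lemma 6.** Let $S$ be a bounded open subset of the cone. Let $u,w$ be solutions in $S$, continuous on $\overline S\setminus\{O\}$, with $u$ bounded. If $u\le w$ on $\partial S\setminus\{O\}$, then $u\le w$ in $S$.

*Proof.* Let $g=(u-w-\delta)_+$ with $\delta>0$, and let $\nu=|N_u-N_w|$. Direct computation gives
$$(T_u-T_w)\cdot\nabla(u-w)=\tfrac12(W_u+W_w)\nu^2,\qquad \rho_u-\rho_w\le\frac\nu u-\frac{u-w}{uwW_w}.$$
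Completing the square in $\nu$, we obtain on $\{g>0\}$
$$(T_u-T_w)\cdot\nabla g-2g(\rho_u-\rho_w)\ \ge\ \frac{2g}{uW_w}\Big(\frac{u-w}w-\frac gu\Big)>0. \tag{6}$$

Let $\eta$ be a radial cutoff that vanishes for $r<\tau$ and equals $1$ for $r>2\tau$. Test the difference of the equations with $\eta g$. Since $|T|<1$, the integral of $\eta$ times the left side of (6) is at most $2\sup g\int|\nabla\eta|=O(\tau)$. Letting $\tau\to0$ gives $g\equiv0$. ∎

## 3. Construction

Extend $R$ evenly to the cone and put $D=\{r<R(\theta)\}$. We write $\Gamma$ also for the doubled curve. Let $d$ be the distance to $\Gamma$, and let $r_0=\frac12\min R$.

For $P\in\Gamma$ with outer normal $n$, put $\ell_P(\xi)=(P-\xi)\cdot n$. The curvature of $\Gamma$ lies between positive constants. So there are $\delta_0,\kappa>0$ with
$$\ell_P(\xi)\ge\kappa|\xi-P|^2\quad\text{on }\overline D\cap\overline B_{\delta_0}(P). \tag{7}$$

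**Proposition 7.** There is a unique bounded solution $u$ in $D$ that vanishes continuously on $\Gamma$. It is even in $\theta$, and $u\ge r_0$ for $r\le r_0$. After decreasing $\kappa$, we have near $\Gamma$
$$\kappa d\le u^2\le Cd,\qquad |\nabla\phi|\le C. \tag{8}$$

*Proof.* Uniqueness follows from Lemma 6, and it implies evenness. For existence, fix $\varepsilon\in(0,1)$.

*Step 1: discs.* We use [7, Theorem 12.7]. It says that a planar elliptic equation $a^{ij}(\xi,\phi,\nabla\phi)\phi_{ij}=0$ with locally Hölder coefficients is solvable for boundary data satisfying the bounded slope condition. Smooth data on a circle satisfy that condition.

Apply this to $L\phi=0$, with $T$ replaced by
$$\nabla\chi\big/\sqrt{\max(2\chi,\varepsilon^2)+|\nabla\chi|^2}.$$
Since $a^{ij}\chi_{ij}<0$, boundary data with $u\ge\varepsilon$ give $2\chi\ge\varepsilon^2$ inside. So the truncation is inactive.

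The difference $u-w$ of two solutions has no positive interior maximum, because there $a^{ij}(u-w)_{ij}=2/w-2/u>0$. Lemma 5(b) and interior regularity give local compactness for solutions lying between positive constants. Hence, by approximation, (5) is solvable on discs for all continuous data $\ge\varepsilon$.

*Step 2: Perron's method.* A *subfunction* is a continuous function that lies, on each closed disc in $D$, below the solution with the same boundary values. Let $u_\varepsilon$ be the supremum of all subfunctions $w$ that take the value $\varepsilon$ continuously on $\Gamma$ and satisfy
$$\varepsilon\le w\le\sqrt{\varepsilon^2+\max R^2-r^2}.$$
This class contains the constant $\varepsilon$. It is closed under maxima and under replacement by solutions on discs. By Step 1 and the strong maximum principle, Perron's argument [7, §2.8] shows that $u_\varepsilon$ is a solution.

For large $K$, independent of $P$ and $\varepsilon$, consider the hemisphere
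$$\big(\varepsilon^2+2K\ell_P-|\xi-P|^2\big)^{1/2}.$$
By (7) it dominates every such $w$ on $\partial(D\cap B_{\delta_0}(P))$, and hence inside. So $\varepsilon^2\le u_\varepsilon^2\le\varepsilon^2+2Kd$ near $\Gamma$.

By Lemma 6, $u_\varepsilon$ lies above the hemisphere over any disc in $D$, and above $(4r_0^2-r^2)^{1/2}$ for $r<2r_0$. Interior tangent discs give $u_\varepsilon^2\ge\kappa d$ near $\Gamma$.

*Step 3: the gradient.* For fixed $\varepsilon$, Lemma 5(b) on discs of radius $d/2$ bounds $\nabla u_\varepsilon$ near $\Gamma$. The equation is therefore uniformly elliptic there, with bounded right side. So $u_\varepsilon$ is $C^1$ up to the $C^{1,1}$ curve $\Gamma$ [7, Theorems 9.31 and 12.4].

Step 2 now gives $|\nabla\chi_\varepsilon|\le K$ on $\Gamma$. Lemma 5(b) bounds $\nabla\phi_\varepsilon$ on $r=r_0$, uniformly in $\varepsilon$.

In any local Cartesian coordinates, $f=\partial_1\phi_\varepsilon$ satisfies
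$$\partial_1\Big(\frac{a^{11}f_1+2a^{12}f_2}{a^{22}}\Big)+f_{22}=0.$$
Thus every component of $\nabla\phi_\varepsilon$ obeys the strong maximum principle, and so does $|\nabla\phi_\varepsilon|$. Hence $|\nabla\phi_\varepsilon|\le C$ for $r\ge r_0$, uniformly in $\varepsilon$. A subsequence converges as $\varepsilon\to0$ to the required solution. ∎

Evenness gives the slip condition on both walls.

## 4. Proof of Theorem 1

**The bound at the corner.** We have $LN_3<0$ and $Lr=(1-q^2)/r>0$. Choose $\kappa_1>0$ with $N_3\ge\kappa_1r$ on $r=r_0$. Since $\liminf_{r\to0}(N_3-\kappa_1r)\ge0$, the maximum principle gives
$$W\le C/r,\qquad |u_\theta|\le C\qquad(r\le r_0). \tag{9}$$
Together with (8), this gives $|v|+c\le C/r$.

**The density bound.** Let $\xi$ be near $\Gamma$, with nearest point $P$ and normal $n$. Apply Lemma 5(a) to $\ell_P$ with $s=\frac12\sqrt{\kappa d}$. We obtain
$$W^{-2}\le1-(T\cdot n)^2=|\nabla_\Sigma\ell_P|^2\le Cd. \tag{10}$$
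So $\rho=1/(uW)\le C$ near $\Gamma$. Elsewhere $\rho\le1/u\le C$. This proves (a).

By (10), $T\cdot n$ has constant sign in a collar of $\Gamma$. The sign is negative, because $u$ is positive in $D$ and zero on $\Gamma$. Hence $T\to-n$ uniformly at $\Gamma$.

**The conservation laws.** Write any of the three laws as $m_t+\operatorname{div}F=0$. We claim that for admissible test functions $\zeta(\xi)$,
$$\int_\Lambda(F-m\xi)\cdot\nabla\zeta=2\int_\Lambda m\zeta. \tag{11}$$
Smooth potential flows satisfy all three laws. The wall terms vanish by the slip condition, and (4) handles the plane waves.

Near $\Gamma$, $c$ is bounded and $v+cn=\xi+c(T+n)\to\xi$. The normal fluxes from inside therefore converge uniformly to (4) with $b=\xi$. The outer state has the same fluxes.

Near $O$, the quantities $\rho v=T+\rho\xi$ and $E\xi$ are bounded. So is
$$(E+p)v=\rho v\,(\xi\cdot v-\phi).$$
Thus $F-m\xi$ is bounded for mass and energy. For momentum it is $O(1/r)$, while $\zeta=O(r)$. Cutting off at radius $\tau$ therefore produces an error $O(\tau)$. This proves (11).

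Differentiating $t^2\int m(\xi)\zeta(t,t\xi)\,d\xi$ in $t$ and using (11) gives the space-time weak form. The initial data are attained in $L^1_{\rm loc}$, since $m\in L^1(\Omega)$.

**Proof of (b).** Let $\phi_j$ be the affine potential of the state on an arc. Put $w=\phi-\phi_j$, and let $P$ range over a compact part of the open arc. Then $Lw=0$, and $|w|\le Cu^2$ near $P$ by (8). Since $Lu^2\le-2$,
$$L(u^2|\xi-P|^2)\le-2|\xi-P|^2+8u|\xi-P|+4u^2\le12u^2.$$
Also $Lu^{5/2}\le-\frac54u^{1/2}$. So $u^2|\xi-P|^2+Mu^{5/2}$ is a supersolution for large $M$.

A multiple of this function dominates $|w|$ on the boundary of $D\cap B_\delta(P)$, for a small fixed $\delta$, and hence inside. Taking $P$ nearest to $\xi$ gives $|w|\le Cu^{5/2}$.

Apply Lemma 5(a), with $s=u(\xi)/2$, to the positive function $w+C'u(\xi)^{5/2}$. It gives $|\nabla_\Sigma w|\le Cu^{3/2}$. Since $W=c/u\le C/u$,
$$|v-v_j|\le W|\nabla_\Sigma w|\le Cu^{1/2}\to0.$$
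Then $c\to c_j$ by (3).

**Proof of (c).** Extend $\tilde\chi$ evenly to $D$ and put $\tilde T=\tilde\rho\nabla\tilde\chi$.

*Nonnegativity.* Test (3) with $\eta\,\beta(\tilde\chi)$. Here $\beta(z)=\min((-z-\delta)_+,1)$, and $\eta$ is a logarithmic cutoff vanishing near $O$. Since $\beta'\le0$,
$$2\int\tilde\rho\,\beta\eta\le\int|\tilde T||\nabla\eta|.$$
The right side tends to zero as $\eta\uparrow1$ with $\|\nabla\eta\|_{L^2}\to0$. Thus $\tilde\chi\ge0$, and $|\tilde T|\le1$. The set $\{\tilde\chi=0\}$ is null, because $\tilde c=0$ a.e. on it. Put $\tilde u=\sqrt{2\tilde\chi}$.

*Positivity.* Let $b$ be the hemisphere over a disc compactly contained in $D$. Test the difference of the equations for $b$ and $\tilde u$ with the Lipschitz function
$$(b-\max(\tilde u,\tau)-\delta)_+.$$
On $\{\tilde u>\tau\}$, inequality (6) applies. On $\{\tilde u\le\tau\}$, the integrand is bounded below independently of $\tau$, and the measure of this set tends to zero with $\tau$. Letting $\tau\to0$ and then $\delta\to0$ gives $\tilde u\ge b$. So $\tilde u$ is positive and locally Lipschitz. By elliptic regularity it is a smooth solution.

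*Boundedness.* Let $r_1=\min(r_0,\frac14)$. For $\tau<r\le r_1$ put
$$w=\max_{r=r_1}\tilde u+3-\sqrt{r-\tau}.$$
Then
$$a^{ij}(\nabla w)w_{ij}\le|w'|(2-1/r)\le-2<-2/w.$$
So $\tilde u-w$ has no positive interior maximum. It has no maximum on $r=\tau$, where $w'=-\infty$, and it is negative on $r=r_1$. Thus $\tilde u\le w$ for every $\tau$, and $\tilde u$ is bounded. Proposition 7 gives $\tilde u=u$. ∎

## 5. Proof of Theorem 2

### Step 1: monotonicity

Fix $\beta\in(0,\omega)$. The function $R$ is a nondecreasing function of $\cos(\pi\theta/\omega)$. Hence $R(\theta)\le R(2\beta-\theta)$ for $\beta<\theta<\beta+\omega$. Lemma 6 on that part of $D$ gives $u(r,\theta)\le u(r,2\beta-\theta)$. Therefore $u_\theta\le0$ in $\Omega$, that is, $q\ge0$.

By Lemma 4, $L(rq)\le0$. Since $R$ is not constant, $q\not\equiv0$. The strong maximum principle gives $q>0$ in $\Omega$.

### Step 2: the angular mass flux becomes maximal

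We prove that
$$\liminf_{r\to0}\ \min_{0\le\theta\le\omega}\big(q(r,\theta)-G(\theta)\big)\ge0. \tag{12}$$

Note that $G''+G$ is the indicator function of $I_*$. Choose a smooth function $J$ equal to $\theta^2-1$ for $\theta\le\frac\pi2$, and to $(\omega-\theta)^2-1$ for $\theta\ge\omega-\frac\pi2$. This is possible because $\omega>\pi$.

Given $\varepsilon\in(0,\frac12)$, take $\delta$ small and mollify $(1-\varepsilon)G+\delta J$. We obtain a smooth function $\tilde G$ on $[0,\omega]$ with
$$\tilde G(0),\tilde G(\omega)<0,\qquad G-2\varepsilon\le\tilde G<1,\qquad \tilde G''+\tilde G\ge\delta.$$
By Step 1 there is $k_0\in(0,1)$ with $k_0\tilde G\le q(r_0,\cdot)$.

Let $k:[0,\infty)\to[k_0,1]$ be smooth, with $k(0)=k_0$ and $k=1$ for large arguments. We can make $\sup(|k'|+|k''|)$ as small as we like. Put
$$b=r\,k(\log(r_0/r))\,\tilde G(\theta).$$
In the orthonormal polar frame, the angular coefficient of $L$ is $1-q^2$ and the other coefficients are bounded. Therefore
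$$rLb\ge(1-q^2)k_0\delta-C(\tilde G)\sup(|k'|+|k''|).$$
Choose $k$ so that the right side is positive wherever $0\le q\le\max\tilde G$.

The function $rq-b$ is nonnegative on the walls and on $r=r_0$, and it tends to zero at $O$. At a negative interior minimum we would have $0\le q<k\tilde G\le\max\tilde G$. Then $L(rq-b)<0$ there, which is impossible. So $q\ge\tilde G$ for small $r$, and (12) follows.

In particular,
$$T+e_\theta\to0\quad\text{and}\quad W\to\infty\qquad\text{as }r\to0,\text{ uniformly for }\theta\in I_*. \tag{13}$$

### Step 3: proof of (a)

Let $\bar T$ be a weak-* limit of $T(\lambda\,\cdot)$ along a sequence $\lambda\to0$. By (5), $\bar T$ is divergence free and has zero flux through the walls. Also $|\bar T|\le1$. Hence
$$\bar T=r^{-1}\psi_\theta e_r-\psi_re_\theta,\qquad |\nabla\psi|\le1,\qquad \psi|_{\partial\Lambda}=0.$$
The gradient bound gives $\psi\le rG$, while (12) gives $\psi_r\ge G$. So $\psi=rG$ and $\bar T=G'e_r-Ge_\theta$.

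This field has unit length, so the convergence is strong in $L^2_{\rm loc}$. Since $\rho v=T+\rho\xi$, the statement about $\rho v$ follows.

It also follows that $N_3(\lambda\,\cdot)\to0$ in $L^2_{\rm loc}$. Lemma 5(a) gives $|\nabla N_3|\le W|\nabla_\Sigma N_3|\le C/r$, so this convergence is uniform on annuli. Therefore $\rho=N_3/u\to0$ uniformly.

### Step 4: sectors wider than a half-plane

We regard $u$ as periodic in $\theta$.

**Lemma 8.** Let $0<\delta<1$, let $I=[\alpha,\beta]$ have length greater than $\pi+2\delta$, and let $r\le r_0$. Then, for $0<s\le r$ and $\alpha+\delta\le\theta\le\beta-\delta$,
$$\min_Iu(r,\cdot)-C_\delta r\le u(s,\theta)\le\max_Iu(r,\cdot)+C_\delta r.$$

*Proof.* First consider a half-disc of radius $r$ centred at $O$, and suppose $u\le M$ on its semicircle. Let $y$ be the distance to its diameter, so that $Ly=0$. Put
$$b=\Big(2r-\frac{|\xi|^2}r\Big)e^{-(u-M)/(5r)}.$$
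Using $L|\xi|^2\ge2$, $|\nabla_\Sigma u|\le1$ and $|Lu|\le2/r$, we find
$$r\,e^{(u-M)/(5r)}Lb\le-2+\tfrac45+\tfrac2{25}+\tfrac45<0.$$
On the boundary, including in the limit at $O$, we have $y\le b$. Hence $y\le b$ inside, which gives
$$u\le M+5r\log(2r/y). \tag{14}$$

Now put $s_k=2^{-k}r$. Let $I_k$ be $I$ shortened by $\delta(1-2^{-k})$ at each end. Every $\theta\in I_{k+1}$ lies in a subinterval of $I_k$ of length $\pi$, at distance at least $\delta2^{-k-1}$ from its ends. For $s_{k+1}\le s\le s_k$, inequality (14) gives
$$u(s,\theta)\le\max_{I_k}u(s_k,\cdot)+5s_k\log\frac4{\sin(\delta2^{-k-1})}.$$
The errors sum to $C_\delta r$. This proves the upper bound. For the lower bound, reverse the sign of the exponent in $b$. ∎

Apply Lemma 8 to the intervals $[-\theta,\theta]$ and $[\theta,2\omega-\theta]$, and use Step 1. For $s\le r\le r_0$, with $C$ depending on $\theta$ and $\theta'$, we get
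$$u(s,\theta')\ge u(r,\theta)-Cr\qquad\text{if }\ \tfrac\pi2<\theta'<\theta\le\omega, \tag{15}$$
$$u(s,\theta')\le u(r,\theta)+Cr\qquad\text{if }\ 0\le\theta<\theta'<\omega-\tfrac\pi2. \tag{16}$$

### Step 5: proof of (b)

In (15) and (16), let $s\to0$, then $r\to0$, then $\theta'\to\theta$. Since $|u_\theta|\le C$ by (9), the limit
$$U(\theta)=\lim_{r\to0}u(r,\theta)$$
exists for $\theta>\frac\pi2$ and for $\theta<\omega-\frac\pi2$. These ranges cover $[0,\omega]$. By (9), the limit is uniform and $U$ is Lipschitz. Also $U$ is positive and nonincreasing. We have $\phi_*=U^2/2$.

The gradients of $u(\lambda\,\cdot)$ are locally bounded and converge weak-* to $r^{-1}U'e_\theta$. They are parallel to $T(\lambda\,\cdot)$, which converges strongly to $G'e_r-Ge_\theta$. Hence $U'G'=0$ a.e. This proves (b).

### Step 6: proof of (c)

We first show that $U$ is strictly decreasing on $I_*$. Suppose $U\equiv z_0$ on an interval $[\theta_1,\theta_2]\subset I_*$. Let $s\to0$ in (15) with $\theta'=\theta_1$, and in (16) with $\theta'=\theta_2$. This gives $|u-z_0|\le Cr$ on a smaller sector. Lemma 5(b) then bounds $W$ along the central ray of that sector, contradicting (13).

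Fix $\theta_0\in I_*$ and put $x=r\cos(\theta-\theta_0)$, $y=r\sin(\theta-\theta_0)$. By (13), the $y$-component of $T$ is at most $-\frac12$ in a small thin sector about $\theta_0$.

Because $U$ is strictly decreasing, the equation $u(x,y)=z$ has a unique solution $y=Y(x,z)$ in this sector, for all small $x>0$ and all $z$ in a fixed interval about $U(\theta_0)$. Moreover $|\nabla Y|\le2$ and $Y(0,z)=0$.

In these coordinates, minimality of $\Sigma$ reads
$$\operatorname{div}_{x,z}\frac{\nabla Y}{z^2\sqrt{1+|\nabla Y|^2}}=0.$$
The odd extension of $Y$ in $x$ is a Lipschitz weak solution of this analytic elliptic equation. It is therefore real analytic. So $Y=xZ(x,z)$, with $Z$ analytic and even in $x$.

The function $N_3=-Y_z/\sqrt{1+|\nabla Y|^2}$ is positive for $x>0$, vanishes on $x=0$, and satisfies $LN_3\le0$. In the coordinates $(x,z)$, the operator $L$ is smooth and uniformly elliptic up to $x=0$. Hopf's lemma gives $Z_z(0,z)<0$.

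Now apply the implicit function theorem to
$$\tan(\theta-\theta_0)=Z\big(r\cos(\theta-\theta_0),u\big).$$
It shows that $u$ extends analytically in $(r,\theta)$ near $(0,\theta_0)$, that the extension is even in $r$, and that $U'(\theta_0)=1/Z_z<0$. The same holds for $\phi=(u^2+r^2)/2$. The expansions in (c) follow from $v=\nabla\phi$ and $\rho^{-2}=u^2+|v-\xi|^2$. ∎

## 6. Proof of Theorem 3

Take $V_k\uparrow c_1$ and the corresponding solutions from Theorem 1. The curves $\Gamma_k$ converge to a curve $\Gamma$ made of two circular arcs and ending at $O$. The outer flows converge boundedly a.e.

The functions $u_k$ are uniformly bounded. On compact subsets of the doubled limit domain they are bounded below by hemispheres. By Lemma 5(b), a subsequence converges there in $C^1_{\rm loc}$.

In $\Omega_k$ we have $v=\xi+cT$ and $(E+p)v=\rho v(\xi\cdot v-\phi)$. So every density and flux is bounded by $C(\rho+c)$. It suffices to show that the integral of $\rho+c$ does not concentrate on $\Gamma$. Below we drop the index $k$ from the unknowns, and we use
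$$T\cdot\nabla\chi=c-2\rho\chi,\qquad 0\le2\rho\chi\le u.$$

*Near $O$.* Let $\eta$ be a radial cutoff equal to $1$ for $r<\delta$ and $0$ for $r>2\delta$. Integrate (5) against $\eta$ and against $\eta\chi$. This gives
$$2\int_{\Omega_k}\rho\eta\le\int|\nabla\eta|+\int_{\Gamma_k}\eta\le C\delta,\qquad \int_{\Omega_k}c\,\eta\le\int_{\Omega_k}\big(2u\eta+\chi|\nabla\eta|\big)\le C\delta.$$

*Away from $O$.* The barriers giving $\kappa d\le u^2\le Cd$ are local, and so is the proof of (10). So these estimates hold near $\Gamma_k\cap\{r\ge\delta\}$, with constants depending on $\delta$ but not on $k$. There $\rho\le C_\delta$ and $u\le C_\delta\sqrt d$. Finally, integrating (5) against $\min(\chi,\tau^2/2)$ gives
$$\int_{\Omega_k\cap\{u<\tau\}}c\le C\tau.$$

Choose first $\delta$, then $\tau$, then a sufficiently thin neighbourhood of $\Gamma$. The integral of $\rho+c$ over that neighbourhood is then as small as we like, uniformly for large $k$. Thus all densities and fluxes converge in $L^1_{\rm loc}(\overline\Lambda)$, and (11) passes to the limit. As in Section 4, the limit is a weak solution with data (2). ∎
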